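# Martin-Löf random reals are not cofinal in the C-degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a real $X$ such that $C(X{\restriction}n)-C(Y{\restriction}n)$ is unbounded above for every Martin-Löf random real $Y$, where $C$ is plain Kolmogorov complexity. Such $X$ form a comeager class containing a $\Delta^0_2$ real. The same holds for length-conditional plain and prefix-free complexity. In contrast, every real is $rK$-reducible, and hence $C$- and $K$-reducible, to a computably random real.

## 1. Introduction

A *real* is an element of $2^\omega$, and *random* means Martin-Löf random. Write $C$ and $K$ for plain and prefix-free complexity. The standard comparisons of initial segment complexity [5, 4] are

$$
\begin{aligned}
X\le_C Y&\iff C(X{\restriction}n)\le C(Y{\restriction}n)+O(1),\\
X\le_K Y&\iff K(X{\restriction}n)\le K(Y{\restriction}n)+O(1),\\
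X\le_{rK} Y&\iff K(X{\restriction}n\mid Y{\restriction}n)=O(1).
\end{aligned}
$$

The third relation implies the other two.

By the Kučera–Gács theorem [7, 6], every real is computable from a random real. The corresponding problem for initial segment complexity asks whether every real is, at all lengths, at most as complex as some random real. Miller and Nies record it for $K$ [11, Question 9.8]. See also [1, Question 6], and [13] for the analogous questions about $C$.

The best previous results are as follows.

- Oracle use $n+O(\log n)$ suffices in the Kučera–Gács theorem (Barmpalias and Lewis-Pye [2]), while $n+O(1)$ does not [4, Theorem 9.13.2].
- Barmpalias and Liu [3] proved that some real is not $rK$-reducible to any random real. This excludes one way of producing a random upper bound, but decides neither the $C$ nor the $K$ problem.
- Liu [8] proved that there are no maximal $K$-degrees or $C$-degrees.
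- Zhao [13] proved that every real is $K$-reducible to a Kurtz random real, and to a real of effective Hausdorff dimension one.

We settle the problem for plain complexity. Recall that a real is *weakly 2-generic* if it has a prefix in every dense $\Sigma^0_2$ set of strings. These reals form a comeager class.

**Theorem 1.** There is a computable, nondecreasing, unbounded function $g$ such that, for every weakly 2-generic $X$ and every random $Y$,
$$C(X{\restriction}n)>C(Y{\restriction}n)+g(n)\qquad\text{for infinitely many }n.$$
Some $X\le_T\emptyset'$ also satisfies this for every random $Y$. The same statements hold with $C(\cdot)$ replaced by $C(\cdot\mid n)$ or by $K(\cdot\mid n)$.

In particular, some real is not $C$-reducible to any random real. This contains the theorem of [3]. Our second result shows that the answer changes for computable randomness. It also strengthens Zhao's theorem on Kurtz random upper bounds.

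**Theorem 2.** Every real is $rK$-reducible to a computably random real.

Together, the theorems give a computably random real with no random $C$-upper bound. We do not settle the problem for unconditional $K$; see Section 6.

**Method.** An $rK$-reduction assigns to $Y{\restriction}n$ a bounded list containing $X{\restriction}n$, and the proof in [3] makes these lists overflow. A $C$-reduction supplies no list. It says only that $X{\restriction}n$ is compressible whenever $Y{\restriction}n$ is.

Our main step extracts a measure-theoretic list bound from this weaker information. Adaptively chosen compressions force the relation between $X$ and $Y$ to be sparse at many lengths (Lemma 6). Compressions fixed in advance then bound the number of sparse relations that can ever use a typical $Y$ (Lemma 7). Finally, we exceed that bound in an infinite limit of finite games.

The reduction to a game and the use of a dense family of small cylinders come from [3]. Storing information in the length of a string goes back to Martin-Löf [9]; see also Miller and Yu [12].

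**Notation.** Logarithms are binary, $\mu$ is the fair-coin measure, and $[A]$ is the open set generated by a set of strings $A$. For a measure $\lambda$ on pairs of reals, $\lambda(x,y)$ means $\lambda([x]\times[y])$.

## 2. A finite game

### 2.1 A hash function

For $M\ge2$, put $q_0=M$ and $q_i=q_{i-1}+4^{q_{i-1}}$. Define a distribution $P_M$ on integers $r$ as follows: choose $i\in\{1,\dots,M\}$ uniformly, and then choose $r\in(q_{i-1},q_i]$ uniformly. For every $d\ge1$ and every set $Z$ of at most $d$ integers,
$$P_M\{r\in Z:\ 4^r\ge d\}\le 2/M. \tag{1}$$
Indeed, the first block containing an $r$ with $4^r\ge d$ has probability $1/M$, and each point of a later block has probability at most $1/(Md)$.

A *scale* is an integer $h\ge h_0$, where $h_0$ is a sufficiently large constant. The following parameters always refer to the scale under discussion:
$$j=4^h,\qquad k=\lfloor\tfrac14\log h\rfloor,\qquad \gamma=2^{-k},\qquad L_h=\{j+1-2^b:0\le b\le b^*\}.$$
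Here $b^*$ is least with $2^{b^*}>2h$. Let $M$ be the largest integer whose associated $q_M$ is at most $k/2$. Then $M\to\infty$ as $h\to\infty$, and
$$h^{-1/4}\le\gamma\le2h^{-1/4},\qquad |L_h|=O(\log h),\qquad j-4h<\min L_h\le j-2h.$$
Every $r$ in the support of $P_M$ satisfies $r>M$ and $2^{-r}\ge\gamma^{1/2}$.

Let $c\ge1$ be an integer. A set $G\subseteq\{0,1\}^j\times\{0,1\}^j$ is *$c$-narrow* if, for every $n\in L_h$, its projection $\{(x{\restriction}n,u{\restriction}n):(x,u)\in G\}$ has at most $c2^n$ elements. In particular, $|G|\le c2^j$. Write $\deg x=|\{u:(x,u)\in G\}|$.

Given an integer-valued function $r$ on $\{0,1\}^j$, say that $u$ *collides in $G$* if there are $x$ and a lexicographically smaller $u'$ such that
$$(x,u),(x,u')\in G,\qquad r(u')=r(u),\qquad \deg x\le4^{r(u)}.$$

**Lemma 3.** From $h$ one can compute a function $r=r_h$ from $\{0,1\}^j$ to the support of $P_M$ with the following property. For every $c$ and every $c$-narrow $G$, at most $15c2^j/\log M$ strings collide in $G$.

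*Proof.* We first count the $c$-narrow sets by specifying their projections in order of increasing length. For $n=\min L_h$ we have $2^n\le2^j/j$, so there are at most $(4^n+1)^{c2^n}\le2^{3c2^j}$ choices.

Consecutive members of $L_h$ have the form $n-d,\ n$, where $n=j+1-d$ and $d$ is a power of two. Given the projection at length $n-d$, the next projection consists of at most $m=c2^n$ out of at most $c2^{n-d}4^d=2^dm$ candidates. This allows at most $2^{(d+2)m}$ choices. Since $\sum_{d\ge1}(d+2)2^{1-d}=8$, the number of $c$-narrow sets is at most $2^{11c2^j}$.

Now choose the values $r(u)$ independently from $P_M$. Fix a $c$-narrow $G$, and put $w(u)=|\{x:(x,u)\in G\}|$. By (1), conditionally on all earlier values of $r$, the string $u$ collides with probability at most $2w(u)/M$. Hence the number $V$ of colliding strings satisfies
$$\mathbb E\,M^V\le\prod_u(1+2w(u))\le \exp(2|G|)\le2^{3c2^j}.$$
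So $V>15c2^j/\log M$ has probability at most $2^{-12c2^j}$. Summing over $G$ and $c$ gives at most $\sum_{c\ge1}2^{-c2^j}<1$. A suitable $r$ therefore exists, and a finite search finds one. ∎

### 2.2 The rules

Let $(\rho_h)_{h\ge h_0}$ list all strings in length-lexicographic order. A *test* $t$ has a finite set of lengths and a capacity $2^{\ell(t)}$. Each scale $h$ has the following tests.

| Test | Lengths | $\ell(t)$ | Content |
|---|---|---|---|
| cylinder test | $2j+\lvert\rho_h\rvert$ | $2j$ | all $\rho_hz$ with $\lvert z\rvert=2j$ |
| hash test | $j+1,\dots,j+k$ | $j$ | all $u0^{r_h(u)}$ with $\lvert u\rvert=j$ |
| a free test for each $n\in L_h$ | $n$ | $n-k$ | chosen during play |

Cylinder and hash tests are called *fixed*. A free test has capacity $\gamma2^n$. All lengths and all values $\ell(t)$ at scale $h$ lie in $(3j/4,3j)$. It follows from this and the table that distinct tests have disjoint sets of lengths and distinct values of $\ell$.

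Below, $S$ and $T$ are sets of strings whose lengths belong to tests, and $S_t,T_t$ are their parts at the lengths of $t$. Fix an integer $D\ge1$, a rational $\varepsilon>0$, and a string $\sigma_0$.

A pair $(A,S)$ of sets of strings is *legal* if

- $\mu[A]\le\varepsilon$;
- $S_t$ is the prescribed content of each fixed test $t$;
- $|S_t|\le2^{\ell(t)}$ for each free test $t$.

A set $T$ is *$D$-bounded* if $|T_t|\le D2^{\ell(t)}$ for all $t$. A pair $(X,Y)$ of reals, or of strings of equal length, is *admissible* if
$$Y{\restriction}n\in S\ \Longrightarrow\ X{\restriction}n\in T\qquad\text{for all }n. \tag{2}$$

In the *game of depth $N\ge|\sigma_0|$*, all sets, including the fixed tests, are restricted to strings of length at most $N$. In each round, Alice plays a legal pair $(A,S)$ extending her previous pair. Bob then plays a $D$-bounded $T$ extending his previous set, subject to this condition:

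> For each $x\succeq\sigma_0$ of length $N$, there is a $y$ of length $N$, with no prefix in $A$, such that $(x,y)$ is admissible.

Extensions need not be proper. Alice wins if at some round Bob has no reply.

**Proposition 4.** For all $D,\varepsilon,\sigma_0$, Alice has a winning strategy at some depth $N$.

Each game has finitely many positions, so such an $N$ and a winning strategy can be found by search. We prove the proposition in Sections 3 and 4.

### 2.3 Proof of Theorem 1 from Proposition 4

Let $(\eta_e)$ be a computable list in which every string occurs infinitely often. For each $e$, find a depth $N_e$ and a winning strategy for the parameters
$$D=2^{2e+1},\qquad\varepsilon=2^{-e},\qquad\sigma_0=\eta_e.$$
Let Bob enumerate into $T_t$ all strings $x$ of the relevant lengths with $C(x)\le\ell(t)+2e$. This set is $D$-bounded. After each move of Alice, he waits until the part enumerated so far is a valid reply, and then plays it.

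Since Alice's strategy is winning, Bob eventually waits forever. Let $(A^e,S^e)$ be her last move and $T^e$ his completely enumerated set. These sets are uniformly c.e. There is a string $\tau_e\succeq\eta_e$ of length $N_e$ at which Bob's condition fails, and $\emptyset'$ computes one uniformly in $e$.

A string $y\in S^e_t$ can be described by a self-delimiting code for $e$, followed by its position in the enumeration of $S^e_t$, written with exactly $\ell(t)$ bits. The length of this second part identifies $t$. Thus
$$C(y)\le\ell(t)+2\log(e+1)+O(1).$$
Suppose $X\succ\tau_e$ and $Y\notin[A^e]$. For some $n\le N_e$ we have $Y{\restriction}n\in S^e$ and $X{\restriction}n\notin T^e$. If $e$ is large, then
$$C(X{\restriction}n)-C(Y{\restriction}n)>2e-2\log(e+1)-O(1)\ge e. \tag{3}$$

Put $g(n)=\min\{e:n\le e+N_e\}$. This function is computable, nondecreasing and unbounded, and $g(n)\le e$ whenever $n\le N_e$.

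Each set $\{\tau_e:e\ge m\}$ is dense and $\Sigma^0_2$. Hence every weakly 2-generic real extends $\tau_e$ for infinitely many $e$. Finite extensions also produce such a real computable in $\emptyset'$. A random $Y$ belongs to only finitely many $[A^e]$, because $\mu[A^e]\le2^{-e}$. So (3) applies for infinitely many $e$. The differences in (3) are unbounded, and therefore occur at infinitely many lengths $n$.

For the conditional complexities, let $s(n)$ be the number of prescribed strings of length $n$ if $n$ belongs to a fixed test, and the capacity if $n$ belongs to a free test. The sum of $s(n)$ over the lengths of $t$ is $2^{\ell(t)}$. At each length with $s(n)>0$, Bob now enumerates the strings whose complexity given $n$ is at most $\log s(n)+2e$. His set is again $D$-bounded. Each $y\in S^e$ of length $n$ satisfies
$$C(y\mid n),\ K(y\mid n)\le\log s(n)+2\log(e+1)+O(1).$$
The rest of the proof is unchanged. ∎

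## 3. Recovering a list bound

For Borel $B\subseteq2^\omega\times2^\omega$, define
$$\Pi(B)=\int\bigl|\{Y:(X,Y)\in B\}\bigr|\,d\mu(X).$$
The integrand is measurable, since the set where it is at least a given integer is analytic. Thus $\Pi$ is a measure. We write $\Pi_B$ for its restriction to $B$, and call the sets $\{Y:(X,Y)\in B\}$ the *sections* of $B$.

For a $D$-bounded $T$, let $R=R(T)$ be the closed set of pairs satisfying (2) at the lengths of the *fixed* tests. It contains all admissible pairs, and it grows when $T$ grows.

**Lemma 5.** The second marginal of $\Pi_R$ is at most $D\mu$. In particular, $\Pi(R)\le D$.

*Proof.* Let $t$ be the cylinder test for a string $\rho$, and put $V_\rho=[T_t]$. Then $\mu(V_\rho)\le D2^{-|\rho|}$. If $(X,Y)\in R$ and $Y\succ\rho$, then $X\in V_\rho$.

Fix $\rho$ and $m\ge|\rho|$. For each $X$, the number of distinct strings $Y{\restriction}m$ with $Y\succ\rho$ and $(X,Y)\in R$ is at most
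$$\sum_{\rho'\succeq\rho,\ |\rho'|=m}\mathbf 1_{V_{\rho'}}(X).$$
This sum has integral at most $D2^{-|\rho|}$. The number of distinct prefixes increases with $m$ to the number of such $Y$. Monotone convergence gives $\Pi_R(2^\omega\times[\rho])\le D2^{-|\rho|}$. ∎

### 3.1 Tame sets

A statement holds for *most* scales if the sum of $1/h$ over its exceptions is finite. Finitely many such statements hold simultaneously at infinitely many scales.

Let $\pi$ be a finite measure on reals or on pairs of reals, and let $f$ be a bounded measurable function. Write $f_n$ for its conditional expectation given the first $n$ bits of each coordinate. For most scales,
$$\|f_n-f_{n'}\|_{L^1(\pi)}\le\gamma^2\qquad\text{for all }n,n'\in[j/4,4j]. \tag{4}$$
To see this, let $\|\pi\|$ be the total mass. The square of the left side is at most $a_h=\|\pi\|\,\|f_{4j}-f_{j/4}\|_{L^2(\pi)}^2$. Orthogonality of martingale increments gives $\sum_ha_h<\infty$. Hence $a_h\le1/h\le\gamma^4$ for most $h$.

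For $n\in L_h$ and a measure $\lambda$ on pairs, put
$$\Phi_n(\lambda)=\sum_{|x|=|y|=n}\min\{\lambda(x,y),\ \gamma2^{-n}\}.$$
A Borel set $B$ is *tame* if there is an integer $c\ge1$ such that all its sections have size at most $c$ and, for most scales,
$$\Phi_n(\Pi_B)\le c\gamma\qquad\text{for all }n\in L_h. \tag{5}$$
Inequality (5) has two consequences. At most $c2^n$ pairs of length $n$ have mass at least $\gamma2^{-n}$, and the remaining pairs have total mass at most $c\gamma$.

Borel subsets and finite unions of tame sets are tame. Tameness does not depend on $A$, $S$ or $T$.

The next lemma shows that Alice can enforce tameness using any positive fraction of her free tests.

**Lemma 6.** Let $c\ge1$ and $0<\alpha\le1$. Suppose that the Borel set $B$ has sections of size at most $c$, and that the second marginal of $\Pi_B$ is at most $c\mu$. Then there are sets $Q_n\subseteq\{0,1\}^n$, for all scales $h$ and $n\in L_h$, with $|Q_n|\le\alpha\gamma2^n$ and the following property.

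For every $D$-bounded $T$, the set $B'$ of pairs $(X,Y)\in B$ satisfying all the implications $Y{\restriction}n\in Q_n\Rightarrow X{\restriction}n\in T$ is tame.

*Proof.* Put $\pi=\Pi_B$. Both marginals of $\pi$ are at most $c\mu$. Fix $n\in L_h$, and put $\theta=\gamma2^{-n}$ and
$$\Psi(\lambda,Q)=\sum_{|x|=n}\min\Bigl\{\sum_{y\in Q}\lambda(x,y),\ \theta\Bigr\}.$$
Both $\Phi_n$ and $\Psi(\cdot,Q)$ are 1-Lipschitz for the $\ell^1$ norm of the array $(\lambda(x,y))_{|x|=|y|=n}$.

Form $Q$ by including each string of length $n$ independently with probability $p=\alpha\gamma/(2c)$. Fix $\lambda\le\pi$ and $x$, and let
$$z=\sum_{y\in Q}\min\{\lambda(x,y),\theta\}.$$
Then $\mathbb Ez\le pc2^{-n}\le\theta$, and so $\mathbb Ez^2\le(\mathbb Ez)^2+\theta\,\mathbb Ez\le2\theta\,\mathbb Ez$. Since $\min\{z,\theta\}\ge z-z^2/(4\theta)$, we obtain $\mathbb E\min\{z,\theta\}\ge\mathbb Ez/2$. Summing over $x$ gives
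$$\mathbb E\,\Psi(\lambda,Q)\ge\tfrac p2\,\Phi_n(\lambda).$$
Changing the membership of one string in $Q$ changes $\Psi$ by at most $c2^{-n}$. By the bounded differences inequality [10], the estimate
$$\Psi(\lambda,Q)\ge\tfrac p2\,\Phi_n(\lambda)-\gamma^2 \tag{6}$$
fails with probability at most $\exp(-2\gamma^42^n/c^2)$.

Consider the measures $\tilde f\pi$, where $\tilde f$ depends only on the first $j/4$ bits of each coordinate and takes values in $[0,1]$ that are multiples of $\gamma^2$. There are at most $(\gamma^{-2}+1)^{2^{j/2}}$ such measures. Since $n>3j/4$, the probability that (6) fails for any of them tends to zero as $h\to\infty$. By Markov's inequality, $|Q|\le\alpha\gamma2^n$ has probability at least $1/2$.

For all large $h$, we can therefore choose $Q_n$ of the required size so that (6) holds for all these measures. At the remaining scales, take $Q_n=\emptyset$.

Now let $T$ and $B'$ be as in the statement. Write $\lambda=\Pi_{B'}=f\pi$, where $f=\mathbf 1_{B'}$. Round $f_{j/4}$ down to a multiple of $\gamma^2$, obtaining $\tilde f$. By (4), for most scales and all $n\in L_h$, the length-$n$ arrays of $\lambda$ and $\tilde f\pi$ differ by at most $(c+1)\gamma^2$ in $\ell^1$. Only strings $x\in T$ contribute to $\Psi(\lambda,Q_n)$, so
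$$\Psi(\lambda,Q_n)\le\theta\cdot D\gamma2^n=D\gamma^2.$$
Applying (6) to $\tilde f\pi$ gives $\frac p2\Phi_n(\lambda)\le(D+2c+3)\gamma^2$. Since $p=\alpha\gamma/(2c)$, this is (5) with a larger constant. ∎

### 3.2 The list bound

Fix a $D$-bounded $T$. For Borel $B\subseteq R$, Lemma 5 shows that the second marginal of $\Pi_B$ has a bounded density with respect to $\mu$. The *shadow* $\operatorname{sh}(B)$ is the set where this density is positive. It is defined up to a null set.

The point of the next lemma is that its bound depends neither on the tameness constants nor on how small the densities are.

**Lemma 7.** Let $E_1,\dots,E_m$ be pairwise disjoint clopen sets, and let $B_i\subseteq R\cap(E_i\times2^\omega)$ be tame. Then
$$\sum_i\mu(\operatorname{sh}(B_i))\le D.$$

*Proof.* Let $B\subseteq R\cap(E\times2^\omega)$ be tame with constant $c$, where $E$ is clopen, and let $\delta>0$. We show that for most scales, the hash test $t$ satisfies
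$$|\{x\in T_t:[x]\subseteq E\}|\ge\bigl(\mu(\operatorname{sh}(B))-\delta\bigr)2^j. \tag{7}$$
The lemma follows by summing (7) over $i$ at a common scale, using $|T_t|\le D2^j$, and letting $\delta\to0$.

Put $\lambda=\Pi_B$. Its first marginal is at most $c\mu$. Write its second marginal as $\nu=f\mu$. Choose $\zeta>0$ with $\mu\{f>4\zeta\}>\mu(\operatorname{sh}(B))-\delta/2$, and let
$$U=\{u\in\{0,1\}^j:\ 2^j\nu[u]>4\zeta\}.$$
By martingale convergence, $|U|\ge(\mu(\operatorname{sh}(B))-\delta/2)2^j$ for large $h$.

Consider a scale at which (5) holds for $B$, and (4) holds for $f$ and $\mu$. Let $G$ consist of the pairs $(x,u)$ of length $j$ such that
$$\lambda(x{\restriction}n,u{\restriction}n)\ge\gamma2^{-n}\qquad\text{for all }n\in L_h.$$
By (5), $G$ is $c$-narrow, and the pairs outside $G$ have total mass at most $c\gamma|L_h|$.

Write $u^*=u0^{r(u)}$. The cylinders $[u^*]$ are disjoint, and $\mu[u^*]\ge\gamma^{1/2}2^{-j}$. Discard from $U$ the strings of the following four kinds.

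1. **Those with $\nu[u^*]\le3\zeta\mu[u^*]$.** Each contributes at least $\zeta\mu[u^*]$ to $\|f_{4j}-f_j\|_1$. By (4), there are at most $\gamma^{3/2}2^j/\zeta$ of them.

2. **Those with $\lambda\{(X,Y):Y\succ u^*,\ (X{\restriction}j,u)\notin G\}\ge\zeta\mu[u^*]$.** There are at most $c|L_h|\gamma^{1/2}2^j/\zeta$ of them.

3. **Those with $\lambda\{(X,Y):Y\succ u^*,\ \deg(X{\restriction}j)>4^{r(u)}\}\ge\zeta\mu[u^*]$.** For a fixed integer $s$, at most $c2^j4^{-s}$ strings have degree greater than $4^s$, and they carry mass at most $c^24^{-s}$. So at most $c^22^{j-s}/\zeta$ strings of this kind have $r(u)=s$. Summing over $s>M$ gives at most $c^22^{j-M}/\zeta$.

4. **Those that collide in $G$.** By Lemma 3, there are at most $15c2^j/\log M$ of them.

In total, $o(2^j)$ strings are discarded as $h\to\infty$. For each remaining $u$, the failure of conditions 1–3 gives a pair $(X,Y)\in B$ with
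$$Y\succ u^*,\qquad(X{\restriction}j,u)\in G,\qquad\deg(X{\restriction}j)\le4^{r(u)}.$$
Put $x(u)=X{\restriction}(j+r(u))$. Since $(X,Y)\in R$, we have $x(u)\in T_t$. For large $h$, we also have $[x(u)]\subseteq E$.

Finally, $u\mapsto x(u)$ is injective. If $u'<u$ and $x(u')=x(u)$, then comparing lengths gives $r(u')=r(u)$, and the common prefix of length $j$ witnesses that $u$ collides. This proves (7). ∎

For clopen $E$, let $F(E)$ be the essential union of the shadows of all tame sets $B\subseteq R\cap(E\times2^\omega)$. That is, $F(E)$ is the smallest measurable set, modulo null sets, containing each of them. These shadows are closed under finite unions, so $\mu(F(E))$ is the supremum of their measures. Modulo null sets:

- **(F1)** $F(E\cup E')=F(E)\cup F(E')$.
- **(F2)** $F(E)$ grows when $T$ grows.
- **(F3)** $\sum_i\mu(F(E_i))\le D$ for pairwise disjoint clopen sets $E_i$.

Fix an integer $a\ge2D/\varepsilon$. The *overloaded set* $W$ is the union of all intersections $F(E_1)\cap\dots\cap F(E_a)$ with $E_1,\dots,E_a$ pairwise disjoint and clopen. It grows with $T$, and
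$$\mu(W)\le D/a\le\varepsilon/2. \tag{8}$$
Indeed, take finitely many of these intersections, and choose $m$ so that all clopen sets involved depend only on the first $m$ bits. By (F1), almost every point of their union lies in at least $a$ of the sets $F([\tau])$ with $|\tau|=m$. Now apply (F3).

## 4. Proof of Proposition 4

Suppose that Alice has no winning strategy at any depth.

### 4.1 Playing all depths at once

Call a position after a valid reply of Bob *safe* if Alice has no winning strategy from it. Bob can answer any first move of Alice, and any move from a safe position, by reaching a safe position.

A *state* consists of a legal pair $(A,S)$, with no bound on lengths, and sets $T^N$ for all $N\ge|\sigma_0|$. We require that, for each $N$, the restriction of $(A,S)$ to depth $N$ together with $T^N$ is a safe position. Order states by inclusion in every coordinate. Then:

- There is a state in which $A$ and all free tests are empty.
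- Given a state, every legal extension of its pair $(A,S)$ is the pair of a state extending it.
- The union of a nonempty chain of states is a state. This is because, at each finite depth, the chain is eventually constant.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and associate to each state the set
$$T=\{x:\{N:x\in T^N\}\in\mathcal U\}.$$
It grows with the state. It is $D$-bounded, because each test involves only finitely many strings. Thus $R$, $F$ and $W$ are defined at each state and grow with it. Moreover,
$$\text{every }X\succ\sigma_0\text{ has an admissible partner }Y\notin[A]. \tag{9}$$
To obtain $Y$, choose a partner for $X{\restriction}N$ at each depth, as in Bob's condition, and take the bitwise limit along $\mathcal U$.

### 4.2 Alice's actions

We define countably many actions, each to be performed at most once. Assign them positive weights with sum at most one. In each description, $\alpha$ denotes the weight of that action.

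**Action I($\beta$), for rational $\beta$.** This is available when $\Pi(R)>\beta$.

Almost all sections of $R$ are finite. So there is a Borel set $B_\beta\subseteq R$ with sections of bounded size and $\Pi(B_\beta)>\beta$. Apply Lemma 6 to $B_\beta$ and $\alpha$, and add the sets $Q_n$ to the free tests.

At every later state, the admissible pairs in $B_\beta$ form a tame subset of $R$.

**Action II($\sigma,\beta$), for a string $\sigma$ and rational $\beta$.** This is available when $\mu(F([\sigma]))>\beta$.

Choose a clopen set $H$ such that
$$\mu(H\cap F([\sigma]))>\beta,\qquad\mu(H\setminus F([\sigma]))<\alpha\varepsilon/4.$$
For $\tau\succeq\sigma$, put $Z_\tau=F([\sigma])\setminus F([\sigma]\setminus[\tau])$. By (F1), these sets are disjoint modulo null sets for distinct $\tau$ of the same length. Hence every extension of $\sigma$ has a further extension $\tau$ with $\mu(Z_\tau)$ as small as we wish.

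Choose a set $\Delta$ of extensions of $\sigma$, dense above $\sigma$, with $\sum_{\tau\in\Delta}\mu(Z_\tau)<\alpha\varepsilon/4$. Cover $H\setminus F([\sigma])$ and all $Z_\tau$ with $\tau\in\Delta$ by an open set of measure less than $\alpha\varepsilon/2$. Add generators of this open set to $A$.

By (F2), at every later state we have, modulo null sets,
$$H\setminus[A]\subseteq F([\sigma]\setminus[\tau])\qquad\text{for all }\tau\in\Delta. \tag{10}$$

**Action III($H$), for clopen $H$.** This is available when $H\setminus[A]\subseteq W$ modulo a null set. Add generators of $H$ to $A$.

Start from a state with $A$ and the free tests empty. As long as some unperformed action is available, perform it and pass to an extending state. Take unions at limit ordinals.

All these moves are legal. The free tests respect their capacities because the weights sum to at most one. Modulo a null set, $[A]$ is always contained in the union of the current $W$ and the open sets used by actions of type II. By (8), its measure is at most $\varepsilon$.

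There are only countably many actions, so the process stops at a countable ordinal. From now on we work in the final state. **Every action available in this state has already been performed.**

### 4.3 The contradiction

First, for every string $\sigma$,
$$\Pi\{(X,Y)\text{ admissible}:\ X\succ\sigma,\ Y\notin F([\sigma])\}=0. \tag{11}$$
To see this, take a rational $\beta<\Pi(R)$. Action I($\beta$) was performed, so the admissible pairs of $B_\beta$ with $X\succ\sigma$ form a tame set. Its shadow is contained in $F([\sigma])$. Thus the left side of (11) is at most $\Pi(R\setminus B_\beta)\le\Pi(R)-\beta$, which can be made arbitrarily small.

**Claim.** For every $\sigma$, there are $\tau\succeq\sigma$ and a clopen set $H$ such that

- (a) every admissible pair $(X,Y)$ with $X\succ\tau$ has $Y\in H$;
- (b) $H\setminus[A]\subseteq F([\sigma]\setminus[\tau])$ modulo a null set.

*Proof.* Choose a rational $\beta$ with
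$$\mu(F([\sigma]))-2^{-|\sigma|}/D<\beta<\mu(F([\sigma])).$$
Action II($\sigma,\beta$) was performed. Let $H$ and $\Delta$ be the sets it chose. By (F2), $\mu(F([\sigma])\setminus H)<2^{-|\sigma|}/D$.

Let $P$ be the set of $X\succ\sigma$ that have an admissible partner outside $H$. It is closed, being the projection of a compact set. By the definition of $\Pi$, equation (11), and Lemma 5,
$$\mu(P)\le\Pi_R\bigl(2^\omega\times(F([\sigma])\setminus H)\bigr)\le D\,\mu(F([\sigma])\setminus H)<2^{-|\sigma|}.$$
So $[\sigma]\setminus P$ is a nonempty open set, and it contains $[\tau]$ for some $\tau\in\Delta$. This gives (a), and (10) gives (b). ∎

Starting at $\sigma_0$, apply the claim $a$ times. We obtain strings $\sigma_0\preceq\sigma_1\preceq\dots\preceq\sigma_a$ and clopen sets $H_0,\dots,H_{a-1}$. Put $H=\bigcap_{i<a}H_i$.

The sets $[\sigma_i]\setminus[\sigma_{i+1}]$ are pairwise disjoint. By (b), $H\setminus[A]\subseteq W$ modulo a null set. Hence Action III($H$) is available, so it was performed, and $H\subseteq[A]$.

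By (a), every admissible partner of every $X\succ\sigma_a$ lies in $H$, and therefore in $[A]$. This contradicts (9). Proposition 4 and Theorem 1 are proved. ∎

## 5. Computably random upper bounds

We now prove Theorem 2. A real is *computably random* if no computable nonnegative martingale is unbounded on it. It suffices to consider exactly computable rational-valued martingales [4, §7.1]. We combine interval coding, as in [13], with the familiar device of recording in $Y$ which partial martingales are total.

If $X$ is computably random, take $Y=X$. Otherwise there is a computable positive rational-valued martingale $d$, unbounded on $X$, such that
$$d(\tau)\ge d(\sigma)/2\qquad\text{whenever }\sigma\preceq\tau. \tag{12}$$
This is the savings trick. Follow the proportional bets of a successful martingale, starting with one unit in play and one in the bank, and bank any amount in play in excess of one.

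Let $(d_e)$ list the partial computable functions from strings to nonnegative rationals. Call $e$ *good* if $d_e$ is a total martingale with initial value at most one.

**Construction.** At stage $e$ we have a prefix $x_e=X{\restriction}n_e$ and a computable measure $\lambda_e\le\mu$, rational on cylinders, with total mass $\|\lambda_e\|\ge2^{-n_e}$. Start with $n_0=0$ and $\lambda_0=\mu$.

Subdivide $[0,1]$ in lexicographic order into two nested systems of closed intervals. The first, $I_e(y)$, is indexed by all strings. The second, $J_e(x)$, is indexed by the extensions of $x_e$. Their lengths are
$$|I_e(y)|=\frac{\lambda_e[y]}{\|\lambda_e\|},\qquad |J_e(x)|=2^{n_e-|x|}\frac{d(x)}{d(x_e)}.$$
For $|x|=|y|=m\ge n_e$, inequality (12) gives $|I_e(y)|\le2^{n_e-m}\le2|J_e(x)|$. Thus $I_e(y)$ meets at most four intervals $J_e(x)$ with $|x|=m$.

Let $n=n_{e+1}$ be the least $n>n_e$ with $d(X{\restriction}n)\ge8d(x_e)$. Each half of $J_e(x_{e+1})$ has length at least $4\cdot2^{n_e-n}$. Choose the left half if $e$ is good, and the right half otherwise.

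Let $Q$ be the set of strings $y$ of length $n$ such that $I_e(y)$ lies in the interior of the chosen half. These intervals have total length at least $2\cdot2^{n_e-n}$. Hence the restriction $\lambda$ of $\lambda_e$ to $[Q]$ has mass at least $2^{1-n}$.

If $e$ is not good, put $\lambda_{e+1}=\lambda$. If $e$ is good, put
$$w(y)=\max\{0,\ \lambda[y]-2^{-n-|y|}d_e(y)\}.$$
Then $w(y)\le w(y0)+w(y1)$, and $w$ is at least $2^{-n}$ at the empty string. Give $\lambda_{e+1}$ that initial value as its total mass. Recursively divide the mass of $[y]$ between its two children in proportion to $w(y0)$ and $w(y1)$.

By induction, $\lambda_{e+1}[y]\le w(y)$. So $\lambda_{e+1}\le\lambda$, and $d_e(y)<2^n$ whenever $\lambda_{e+1}[y]>0$.

The supports of the $\lambda_e$ are nested, nonempty and compact. Choose $Y$ in their intersection. Every good $d_e$ is bounded on $Y$, so $Y$ is computably random.

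**Decoding.** Given $Y{\restriction}m$, suppose that we have recovered $x_e$ and an index for $\lambda_e$, with $n_e\le m$. Consider the minimal extensions $x$ of $x_e$ with $d(x)\ge8d(x_e)$. Among those of length at most $m$, search for one such that $I_e(Y{\restriction}|x|)$ lies in the interior of a half of $J_e(x)$.

These minimal extensions are pairwise incomparable, so their intervals have disjoint interiors. The unique point $\xi_e$ of $\bigcap_iI_e(Y{\restriction}i)$ lies in the interior of the chosen half of $J_e(x_{e+1})$. Consequently, the search succeeds exactly when $n_{e+1}\le m$. In that case it reveals $x_{e+1}$ and whether $e$ is good. We then compute an index for $\lambda_{e+1}$ and continue.

When the search fails, we have $m<n_{e+1}$, and therefore $\xi_e\in I_e(Y{\restriction}m)\cap J_e(X{\restriction}m)$. We have thus computed a list of at most four strings containing $X{\restriction}m$. Hence $X\le_{rK}Y$. ∎

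## 6. What remains open

Question 9.8 of [11], for unconditional $K$, is not decided here. Our game gives Bob a separate, computable bound for each test. For $K$, the weight available at length $n$ is of order $2^{-K(n)}$, and it can increase during the game. One obtains only a bound on a weighted sum over the tests, which does not suffice for our proof of (F2) and (F3) together.

The function $g$ in Theorem 1 is found by search, and we have no explicit lower bound on its growth. It satisfies $g(n)\le K(n)+O(1)$ infinitely often, since every random $Y$ has $C(Y{\restriction}n)\ge n-K(n)-O(1)$ [12].
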